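\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lp}{\mathscr L_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\GL}{\mathrm{GL}}
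\newcommand{\hol}{H^{\mathrm{hol}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\title[Twisted triple products on the extended eigenvariety]{Twisted Triple Product $p$-adic $L$-functions over the Big Hecke Algebra and the Extended Eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/F$ be a quadratic extension of totally real fields and let $p$ be any prime. We construct a twisted triple product $p$-adic $L$-function in which the form over $L$ varies over the whole $p$-adic Hecke algebra of a given central character, with no condition on slopes or residual representations. The form over $F$ varies over the extended eigenvariety, including its boundary in characteristic $p$. Poles can occur only at $\theta$-critical points. We do not iterate the Gauss--Manin connection. The $L$-function is a residue of a generating series of Fourier coefficients, which we continue meromorphically by means of a quantitative density theorem for classical points.
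\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L/F$ be a quadratic extension of totally real fields, and let $g$ and $f$ be Hilbert eigenforms over $L$ and $F$ with compatible central characters. When the weight of $f$ dominates that of $g$, Ichino's formula \cite{Ich} expresses the central value of their twisted triple product $L$-function through the Petersson product $\langle\zeta^*\delta^tg,f\rangle$. Here $\delta$ is the Maass--Shimura operator and $\zeta^*$ is diagonal restriction. Blanco-Chac\'on and Fornea \cite{BCF} interpolated these products in Hida families. Kazi \cite[Theorem D]{Kaz} did so in finite slope families, taking $p$-adic powers of the Gauss--Manin connection after Andreatta--Iovita \cite{AI} and Molina \cite{Mol}. His theorem requires $p$ to be unramified in $L$, both forms to have finite slope, and the weights to satisfy an analyticity condition. Another range of weights is treated in \cite{KL}.

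Graham--Pilloni--Rodrigues Jacinto \cite{GPR} removed the analyticity condition for $\GL_2/\Q$. Graham--van Hoften--Howe \cite[Theorem B]{GHH} extended their interpolation of differential operators to Shimura varieties of Hodge type at odd, unramified, ordinary primes. These constructions take place over weight spaces of characteristic zero and start from a nearly overconvergent family $g$. On the other hand, for \emph{ordinary} $f$ over $\Q$, Loeffler \cite{Loe} showed that the remaining forms in a Rankin--Selberg or triple product may vary over universal deformation spaces. See also \cite{HL}, and \cite{Gu} for work towards a finite slope version.

In this paper we remove all three of Kazi's hypotheses, and we extend the $L$-function across the boundary of weight space. We first set up notation.

Let $d=[F:\Q]$, let $p$ be any prime, and let $N$ be prime to $p$. For $E=F,L$ put $\Gamma_E=(\cO_E\otimes\Z_p)^\times$. Fix a Hecke character $\psi$ of $L$ with $\psi_\infty=\Nm_{L/\Q}^{-w}$, $w\in\Z$, which is trivial on $\Gamma_F$. Let $\Pi$ be the set of prime-to-$p$ eigensystems of Hilbert cuspforms over $L$ with central character $\psi$, tame level $K_1(N)$, weights at least $2$ and any level at $p$. Let $\Pi(m,H)$ consist of those with weights at most $H$ that occur at principal level $p^m$. Let $\T$ be the $p$-adic Hecke algebra of $\Pi$ (\S\ref{S24}) and $\m_\T$ its Jacobson radical.

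\begin{introthm}\label{A}
There are $m$ and $C$ with the following property. If $H\ge C$ and $T\in\T$ satisfies $v_p(T(\pi))\ge CH\log H$ for all $\pi\in\Pi(m,H)$, then
\[
T\in\m_\T^{\lfloor H/(\log H)^{4d}\rfloor}.
\]
Moreover $\bigcup_H\Pi(m,H)$ is Zariski dense in the rigid generic fibre $\mathcal T$ of $\Spf\T$. \emph{[\S\ref{S3}]}
\end{introthm}

Over $\bA=\T[[\Gamma_L]]$ there is a universal $q$-expansion $\mathbf g$, with coefficients $c(y,\mathbf g)$ indexed by finite ideles. Its specialization at a classical point $x$ is the $q$-expansion of $\delta^tg_x$, for a $p$-depleted form $g_x$. For a finite idele $y$ of $F$ in the inverse different, consider
\begin{equation}\label{Z}
Z_y(X)=\sum_{n\ge0}X^n\sum_{\xi\in L,\ \xi\gg0,\ \Tr_{L/F}\xi=p^n}c(\xi y,\mathbf g)\in\bA[[X]].
\end{equation}
Let $P(\nu,X)$ be the characteristic series of $U=U_p$ on overconvergent cuspforms over $F$, where $\nu$ is the universal character of $\Gamma_F$. Put
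\[
P^\sharp(X)=\prod_{j\in\N^{d}}P(\nu-j,\,p^{|j|}X).
\]

\begin{introthm}\label{B}
Write $P^\sharp(X)Z_y(X)=\sum_nb_{y,n}X^n$. There is $\varepsilon>0$ such that $b_{y,n}\in\m_\bA^{\lfloor n^{1+\varepsilon}\rfloor}$ for all large $n$ and all $y$. \emph{[\S\ref{S4}]}
\end{introthm}

Thus $Z_y$ is meromorphic in $X$, in an integral sense that survives reduction modulo $p$. This replaces the iteration of the connection.

To prove Theorem \ref{B} we show that $b_{y,n}$ is small at classical points, with a controlled dependence on the weight, and apply Theorem \ref{A}. The first step uses the method of Dwork, Serre and Monsky, in the spirit of Wan's uniform estimates \cite{Wan}. Theorem \ref{A} is proved by a determinant argument of the kind used in transcendence theory. Rankin--Selberg theory and Liouville's inequality keep the classical points apart $p$-adically, while the theorem of Newton--Thorne \cite{NT} bounds the dimension of $\T$. Qualitative density theorems go back to the infinite fern of Gouv\^ea--Mazur; see \cite{Che11} for the Hilbert case with $p$ totally split.

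\subsection{Application to \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}
Let $\cW$ be the adic weight space of $\Gamma_F$, including its points of characteristic $p$, and let $\cX$ be its preimage in $\Spa\bA$. Let $\cE\to\cW$ be the extended eigenvariety of Andreatta--Iovita--Pilloni \cite{AIPb}, with its coherent sheaf $\cM$ of finite slope cuspforms. For $z\in\cE$, let $e_z$ be the projection onto the generalized eigenspace of $z$ among forms of its weight. A section of $\cM$ has a value at $z$ in this space. Let $\cE_\theta$ be the set of $\theta$-critical points (Definition \ref{crit}), and let $\hol$ denote holomorphic projection.

\begin{introthm}\label{C}
There is a unique section $\Lp$ of the pullback of $\cM$ to $\cX\times_\cW(\cE\setminus\cE_\theta)$ such that
\[
\Lp(x,z)=e_z\hol(\zeta^*\delta^tg_x)
\]
whenever $x$ is classical. It is meromorphic along $\cE_\theta$. The set $\cE_\theta$ is closed and nowhere dense. Each of its points has characteristic zero, has $U$-slope at least $1$, and has a weight component $k_\tau$ that is an integer $\ge2$. \emph{[\S\ref{S5}]}
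\end{introthm}

\begin{introthm}\label{D}
Let $x=(\pi,u\mapsto u^s)$ be classical, with $\pi$ unramified above $p$, and let $g^\circ$ be the form of level prime to $p$ whose $p$-depletion is $g_x$. Let $z\notin\cE_\theta$ lie over the same weight and come from a cuspidal representation $\sigma$ of $\GL_2/F$ unramified above $p$. Let $\alpha_\p\ne\beta_\p$ be its Hecke roots, $\alpha_\p$ being the $U_\p$-eigenvalue of $z$. Then
\[
\Lp(x,z)=\prod_{\p\mid p}\frac{\mathrm{As}_\p(\alpha_\p^{-1})}{(1-\beta_\p/\alpha_\p)(1-\beta_\p/(\Nm\p\cdot\alpha_\p))}\ \sum_f\frac{\langle\zeta^*\delta^tg^\circ,f\rangle}{\langle f,f\rangle}\,f_\alpha .
\]
Here $\mathrm{As}_\p$ is the Asai polynomial \eqref{As}, $f$ runs over an orthogonal basis of the holomorphic forms in $\sigma$ whose level is the tame level of $\cE$, and $f_\alpha$ is the $p$-stabilization of $f$.
\end{introthm}

Proposition \ref{euler} gives the formula at all classical points, whatever $\pi$ is at $p$. Along a family through $f$, pairing with a test vector as in \cite[\S7]{Kaz} turns $\Lp$ into a scalar function. It interpolates the same periods as Kazi's function, with the same tame test vectors.

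Fixing $\psi$ is a normalization. A simultaneous twist of $g$ and $f$ does not change the complex $L$-function, and every weight considered in \cite{Kaz} is a twist of one with $w\in\{0,1\}$. We do not determine which $\theta$-critical points are actually poles.

\section{The setup}\label{S2}

\noindent\textbf{Notation.} Fix $\C\simeq\bar\Q_p$, with $v_p(p)=1$ and $|p|=p^{-1}$. Let $\cO$ be the ring of integers, with uniformizer $\varpi$, of a finite extension $K/\Q_p$ that splits $L$ and contains the values of $\psi$ on finite ideles. For $E=F,L$, let $\Sigma_E$ be the set of embeddings and $\mathfrak d_E$ the different. For $s\in\Z^{\Sigma_E}$ put $y^s=\prod\tau(y)^{s_\tau}$ and $|s|=\sum s_\tau$. The letter $C$ denotes a constant that may change from line to line. It depends on the fields, $p$, $\psi$ and the levels, but never on a weight.

We use the Izumi--Rees theorem \cite{Ree,HS} in the following form.
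\begin{itemize}
\item[(IR)] If $(R,\n)$ is an excellent, analytically irreducible local domain and $v$ is a divisorial valuation centred at $\n$, then $v\le C\ord_\n$.
\end{itemize}

\subsection{The weight space}
Let $\Lambda=\cO[[\Gamma_F]]$ and $\cW=\Spa(\Lambda,\Lambda)^{\rm an}$, with universal character $\nu$. We write $\nu-j$ for $u\mapsto\nu(u)u^{-j}$. Let $r$ be the universal character of $\Gamma_L$ and $\cW_L$ the rigid space of its characters. We make $\bA$ a $\Lambda$-algebra by $\nu=r|_{\Gamma_F}$. The characteristic zero locus of $\cX$ is $\mathcal T\times\cW_L$.

\subsection{Adelic \texorpdfstring{$q$}{q}-expansions}
Classical forms over $E$ have central character $\psi|_{\mathbb A_E^\times}$. Their weights are $k=2s+w_E$ with $s\in\Z^{\Sigma_E}$, where $w_L=w$ and $w_F=2w$. A holomorphic cuspform has an expansion
\[
f\left(\begin{pmatrix}y&x\\0&1\end{pmatrix}\right)=\sum_{\xi\gg0}W_f(\xi y^\infty)\,(\xi y_\infty)^s\,e^{-2\pi\Tr(\xi y_\infty)}\chi_E(\xi x),\qquad y_\infty\gg0,
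\]
where $\chi_E$ is the standard additive character and $W_f$ is the finite Kirillov function. For nearly holomorphic $f$ the coefficients are polynomials in $y_\infty^{-1}$, and $W_f$ denotes the constant term. Put $c(y,f)=W_f(y)y_p^s$. For each finite idele $y$, the series $f_y=\sum_\xi c(\xi y,f)q^\xi$ is the $q$-expansion of a (nearly holomorphic) geometric Hilbert modular form of weight $k$.

Our coefficient functions are supported on $I_E=\{y: y\mathfrak d_E\text{ is integral}\}$. For $y\in I_E$,
\[
c(y,T_\q f)=\Nm\q\,c(y\varpi_\q,f)+\psi(\varpi_\q)c(y/\varpi_\q,f),\qquad c(y,U_\q f)=c(y\varpi_\q,f),
\]
where $U_\q$ is used at primes dividing $p$ or the level. The central operator $S_\q$ acts by $\psi(\varpi_\q)$. We put $c(y,Uf)=c(py,f)$ and $c(y,\theta^jf)=y_p^jc(y,f)$. Then $\delta^jf$ has the coefficients of $\theta^jf$, and $U\theta^j=p^{|j|}\theta^jU$. Diagonal restriction is given by the finite sum
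\begin{equation}\label{res}
c(y,\zeta^*g)=\sum_{\xi\gg0,\ \Tr_{L/F}\xi=1}c(\xi y,g).
\end{equation}

\subsection{The extended eigenvariety}
Fix $M\ge4$ prime to $p$. We use the following facts about arithmetic overconvergent cuspforms over $F$ of tame level $K_1(M)$ and weight $(\nu,2w)$. They hold for every $p$; see \cite{AIPa}, \cite[\S8]{AIPb} and \cite[Appendice B]{AIPc}.
\begin{itemize}
\item[(E1)] The characteristic series $P(\nu,X)$ of $U$ lies in $1+X\Lambda[[X]]$, is entire over $\cW$, and commutes with specialization.
\item[(E2)] Let $\Spa R\subset\cW$ be an open affinoid. A \emph{factor} of $P$ is a polynomial $Q\in1+XR[X]$ with unit leading coefficient such that $P=QS$, with $S$ entire and $(Q,S)=1$. It cuts out a finite projective $R$-module $M_Q$ of cuspforms, compatibly with specialization. The $q$-expansion map is injective on every fibre of $M_Q$. The spectra of the algebras generated on the $M_Q$ by $T_\q,S_\q$ ($\q\nmid Mp$) and $U_\p$ ($\p\mid p$) glue to $\cE$, and the $M_Q$ glue to $\cM$.
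\item[(E3)] Suppose a holomorphic cuspform of weight $2s+2w$ and tame level $K_1(M)$ has coefficients supported on $I_F$, and that $\diag(u,1)$, $u\in\Gamma_F$, acts on it by $\chi(u)$. Then it is overconvergent of weight $u^s\chi(u)$. Overconvergent forms of weight $u^s$ are sections of $\omega^{2s+2w}$ on strict neighbourhoods of the ordinary locus.
\item[(E4)] For $z\in\cE$ of characteristic zero, write $\nu(u)=\prod\tau(u)^{s_\tau}$ near $1$ and $k_\tau=2s_\tau+2w$. The tame eigenvalues of $z$ determine a Galois representation whose two $\tau$-Sen weights differ by $\pm(k_\tau-1)$.
\end{itemize}
The assertion on Sen weights follows, as usual, from the classical case by interpolation \cite[Lemma 7.5.12]{BC}.

\subsection{The Hecke algebra and the universal form}\label{S24}
An element of $\Pi$ is a system of eigenvalues for $T_\q$ ($\q\nmid Np$) and $U_\q$ ($\q\mid N$). We write $\pi$ both for the system and for its automorphic representation; a representation carries boundedly many systems. Let $\T$ be the closure in $\prod_{\pi\in\Pi}\bar\Q_p$ of the $\cO$-algebra generated by these operators. It is reduced and $\cO$-flat.

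Recall that $\T$ is complete, semi-local and Noetherian. Indeed, there are finitely many eigensystems modulo $p$, so the closed subalgebra $\T_0$ generated by the $T_\q$ is a quotient of a finite product of pseudodeformation rings with fixed determinant \cite{Che14}. By local-global compatibility, $\Nm\q\cdot U_\q(\pi)$ is zero or an eigenvalue of a fixed Frobenius lift, so $\T$ is finite over $\T_0$.

Define $a(\n)\in\T$ multiplicatively on ideals prime to $p$ by
\[
\sum_{i\ge0}a(\q^i)X^i=\begin{cases}(1-\Nm\q^{-1}T_\q X+\Nm\q^{-1}\psi(\varpi_\q)X^2)^{-1}&\q\nmid N,\\(1-U_\q X)^{-1}&\q\mid N.\end{cases}
\]
For a fractional ideal we ignore its $p$-part, and put $a=0$ if the rest is not integral. Fix a tame test vector: finitely many integral ideals $\mathfrak b$ prime to $p$, with coefficients $\lambda_{\mathfrak b}\in\T$. Take $M$ divisible by all the $N\mathfrak b$. Choose a generator $\eta$ of $\mathfrak d_L^{-1}\otimes\Z_p$ with $\Tr_{L/F}\eta=0$. One exists because the relative different is locally generated by an element $\vartheta-\bar\vartheta$. Extend $r$ by zero outside $\Gamma_L$, and define
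\[
c(y,\mathbf g)=r(y_p/\eta)\sum_{\mathfrak b}\lambda_{\mathfrak b}\,a(y\mathfrak d_L\mathfrak b^{-1}),\qquad\Phi=\zeta^*\mathbf g,
\]
the latter by \eqref{res}. Then $Z_y(X)=\sum_nc(y,U^n\Phi)X^n$.

A \emph{classical point} is a pair $x=(\pi,\,u\mapsto u^s\chi(u))$, where $\pi\in\Pi$ has weight $2s_\pi+w$, $\chi$ has finite order, and $t=s-s_\pi\in\N^{\Sigma_L}$. The Kirillov model of $\pi_p$ contains all locally constant functions of compact support. Hence $\mathbf g_x$ is the $q$-expansion of $\delta^tg_x$ for a holomorphic $g_x\in\pi$.

The form $\zeta^*\delta^tg_x$ has weight $k=2s_{|F}+2w$ and order at most $t_{|F}$, and $k_\tau\ge2(t_{|F})_\tau+4$. By \cite[\S4]{Shi} there is therefore a unique decomposition
\begin{equation}\label{dec}
\zeta^*\delta^tg_x=\sum_{0\le j\le t_{|F}}\delta^jG_j,\qquad\text{so that}\qquad\Phi_x=\sum_j\theta^jG_j,
\end{equation}
with $G_j$ holomorphic cuspforms of the same level. Here $G_0=\hol(\zeta^*\delta^tg_x)$, and $G_j$ is overconvergent of weight $\nu_x-j$ by (E3).

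\section{Classical points of the Hecke algebra}\label{S3}

\subsection{Counting points}
The next lemma uses Dickson invariants as in \cite{AS}. For its second part compare \cite{CE}.

\begin{lemma}\label{count}
For $m$ large enough there is $C$ such that, for all $H\ge C$:
\begin{enumerate}
\item $\#\Pi(m,H)\le CH^{4d}$, and every irreducible component of $\Spec\T$ contains at least $H^{4d}/C$ points of $\Pi(m,H)$;
\item $v_p(T(\pi))\ge1/C$ for all $T\in\m_\T$ and $\pi\in\Pi(m,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $[L:\Q]$ is even, there is a totally definite quaternion algebra $B/L$ split at all finite places. Let $\mathcal K=K_1(N)\cap K(p^m)$, with $m\ge2$ and $\psi$ trivial on $1+p^m(\cO_L\otimes\Z_p)$. Put $\hat\psi(z)=\psi(z)\Nm(z_p)^{-w}$ on finite ideles. For a $\mathcal K_p$-module $V$ on which scalars act by $\hat\psi^{-1}$, let $S(V)$ be the space of functions
\[
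f\colon B^\times\backslash(B\otimes\mathbb A^\infty)^\times\to V,\qquad f(xuz)=\hat\psi(z)u_p^{-1}f(x)\quad(u\in\mathcal K,\ z\text{ central}).
\]
If $\gamma\in B^\times$ lies in a conjugate of $\mathcal K$ times the centre, then $\gamma/\bar\gamma$ is a root of unity congruent to $1$ modulo $p^m$, so $\gamma$ is central. Hence $S(V)\simeq V^h$ functorially, for a fixed $h$. Take
\[
V_k=\bigotimes_{\tau\in\Sigma_L}\mathrm{Sym}^{k_\tau-2}\cO^2\otimes{\det}^{(w-k_\tau+2)/2}.
\]
Leave aside parallel weight $2$, which contributes finitely many points. By Jacquet--Langlands, the eigensystems in $S(V_k)$ are the points of weight $k$ and level $p^m$. Their generalized eigenspaces have dimension at most $\dim\pi^{\mathcal K}\le C$, by uniform admissibility. Summing the ranks gives the upper bound in (1).

Since $\mathcal K_p$ acts trivially on $V_k/p$, the Hecke module $S(V_k)/p$ is a sum of copies of $S(\cO/p)$. So there is $C$, independent of $k$, such that the $C$-th power of any topologically nilpotent Hecke operator maps $S(V_k)$ into $pS(V_k)$. This gives (2).

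For the lower bound, choose $0\ne T\in\T$ vanishing on all components but the given one, and $\pi_0\in\Pi$ with $T(\pi_0)\neq0$. Let $k_0$ be its weight. Take $m$ so large that the finitely many $\pi_0$, one for each component, occur at level $p^m$. Lift $T$ to the inverse limit of the Hecke algebras acting on cuspforms. After replacing $T$ by a power, it kills each generalized eigenspace in $S(V_k)$ with $T(\pi)=0$. Extend scalars so that $\pi_0$ has a primitive eigenvector $f_0\in S(V_{k_0})$, and choose an integer $e>v_p(T(\pi_0))$.

For each $\tau$ choose two linear forms in two variables, primitive over the coefficient ring. The reduction of the first should define a point of $\mathbb P^1$ rational over the residue field of $\tau(\cO_L\otimes\Z_p)$, and that of the second an irrational point. Take the products of their translates under $\GL_2(\cO_L/p^e)$, and then a suitable power. We obtain forms $P_\tau,Q_\tau$ of a common even degree $D>\max k_0$ that are invariant modulo $p^e$ and coprime over the residue field, with $\det^{D/2}\equiv1$ modulo $p^e$.

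Let $k=k_0+Di$ with $0\ne i\in\N^{\Sigma_L}$. Multiplication by the forms $\prod_\tau P_\tau^{l_\tau}Q_\tau^{i_\tau-l_\tau}$, $0\le l\le i$, gives an equivariant map
\[
\bigoplus_{0\le l\le i}V_{k_0}/p^e\longrightarrow V_k/p^e.
\]
It is injective over the residue field. Indeed, for a single $\tau$, a relation $\sum h_lP^lQ^{i-l}=0$ with $\deg h_l<D$ forces $Q\mid h_i$, so $h_i=0$, and one continues by induction. The images of $f_0$ therefore span a free submodule of $S(V_k)/p^e$ of rank $\prod(i_\tau+1)$, on which $T$ acts by the nonzero scalar $T(\pi_0)$. So $T$ has rank at least $\prod(i_\tau+1)$ on $S(V_k)$. At least $\prod(i_\tau+1)/C$ points of weight $k$ then have $T(\pi)\ne0$, and these lie on our component. Now sum over $i$.
\end{proof}

Fix such an $m$. Let $A$ be the quotient of $\T$ by a minimal prime. It is a complete local domain, with maximal ideal $\m$. Let $Y_H$ be the set of its points in $\Pi(m,H)$.

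\begin{lemma}\label{dim}
We have $\dim A\le4d+1$. For $0\ne T\in A$ and $n\ge1$,
\[
\length A/(T,\m^n)\le C\ord_\m(T)\,n^{4d}.
\]
\end{lemma}

\begin{proof}
The first claim follows the method of Kisin and Allen \cite{All}. The CM points of $\Pi(m,H)$ come from finitely many CM fields, with boundedly many characters for each weight. There are thus at most $CH^{2d}$ of them, and $A$ has a non-CM point $\pi$. Its Galois representation $\rho$ is absolutely irreducible. So the tangent space of $\T_0[1/p]$ at $\pi$ embeds in $H^1(G_{L,S},\ad^0\rho)$, where $S$ is the set of places dividing $Np\infty$.

By \cite[Theorem B]{NT}, $H^1_f(L,\ad\rho)=0$ for every non-CM regular algebraic cuspidal $\pi$ over a totally real field and every $p$. Hence the tangent space embeds in $\bigoplus_{v\mid Np}H^1(L_v,\ad^0\rho)/H^1_f$. Since $\pi_v$ is generic, local-global compatibility (for $v\mid p$ see \cite{Ski}) gives $H^2(L_v,\ad^0\rho)=0$. By the Euler characteristic formula, the summand at $v$ is zero for $v\nmid p$ and has dimension $3[L_v:\Q_p]-[L_v:\Q_p]$ for $v\mid p$. The total is $4d$. As $\T$ is finite over $\T_0$, we get $\dim A\le4d+1$.

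Write $A$ as a finite extension of $A_0=\cO[[x_1,\dots,x_e]]$, $e\le4d$. The norm $T_0\in A_0$ of $T$ lies in $TA$. The extensions to $A$ of the order valuation of $A_0$ are divisorial, so (IR) gives $\ord(T_0)\le C\ord_\m(T)$. Finally
\[
\length A/(T,\m^n)\le C\length A_0/(T_0,\m_{A_0}^n)\le C\ord(T_0)\,n^e.\qedhere
\]
\end{proof}

\subsection{Separating points}
The first step of the next proof is the almost orthogonality argument of Duke--Kowalski \cite{DK}.

\begin{lemma}\label{vol}
There is $C$ such that, for $H\ge C$ and every integer $n\ge CH\log H$, the image of $A$ in $\prod_{\pi\in Y_H}\cO_{\C_p}/p^n$ has length at least $nH^{4d}/C$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_R$ be the distinct representations underlying $\Pi(m,H)$. For $\n$ prime to $Np$, let $\lambda_i(\n)=a(\n)(\pi_i)\Nm\n^{(1-w)/2}$ be the unitarily normalized eigenvalue. Fix a smooth $\phi\ge0$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and supported in $[0,2]$. Consider the matrix
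\[
G_{il}=\sum_{\n,\mathfrak c\text{ prime to }Np}\lambda_i(\n)\overline{\lambda_l(\n)}\,\phi\bigl(\Nm(\n\mathfrak c^2)/X\bigr).
\]
The terms with $\n=1$ give $G_{ii}\ge X^{1/2}/C$. Since the central characters agree, the Dirichlet series underlying $G_{il}$ is the partial Rankin--Selberg $L$-function of $\pi_i\times\pi_l^\vee$. For $i\ne l$ it is entire, and by convexity it is at most $(H+|s|)^C$ for $\mathrm{Re}\,s\ge1/4$. Mellin inversion gives $|G_{il}|\le H^CX^{1/4}$.

Taking $X$ to be a large fixed power of $H$ makes $G$ diagonally dominant. Hence there are ideals $\n_1,\dots,\n_R$, prime to $Np$ and of norm at most $H^C$, for which
\[
\Delta=\det\bigl(\Nm\n_l^{\,cH}a(\n_l)(\pi_i)\bigr)_{i,l}\ne0.
\]
Here $c$ is a fixed integer, large enough that the entries are algebraic integers. This is possible because $a(\n)(\pi)\n^{s_\pi}$ is an integral ideal.

Let $E_0$ be the number field generated by the values of $\psi$ on finite ideles. The group $\mathrm{Aut}(\C/E_0)$ permutes the $\pi_i$ \cite[\S2]{Shi}, so $\Delta^2\in\cO_{E_0}$. By the trivial bound on Hecke eigenvalues, all conjugates of $\Delta$ have absolute value at most $R!\,H^{CHR}$. Taking the norm to $\Q$ gives $v_p(\Delta)\le CRH\log H$.

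Expand $\Delta$ along the $R'\ge H^{4d}/C$ rows that come from $Y_H$. All entries are $p$-integral and the $\Nm\n_l$ are $p$-adic units. So some $R'\times R'$ minor of $(a(\n_l)(\pi_i))$ on these rows has valuation at most $v_p(\Delta)\le CR'H\log H$.

Let $\cO'$ be the integers of a finite extension containing all values of $A$ on $Y_H$, and normalize lengths so that $\cO'/p$ has length $1$. The columns of the minor span a submodule of $(\cO'/p^n)^{R'}$ of length at least $R'(n-CH\log H)\ge R'n/2$. This is a subquotient of the base change to $\cO'$ of the image of $A$, and base change preserves normalized length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $n=\lceil CH\log H\rceil$ as in Lemma \ref{vol}. Suppose $0\ne T\in A$ vanishes modulo $p^n$ on $Y_H$. By Lemma \ref{count}(2), the image considered in Lemma \ref{vol} is a quotient of $A/(T,\m^{Cn})$. Lemma \ref{dim} gives
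\[
nH^{4d}\le C\ord_\m(T)\,n^{4d},\qquad\text{hence}\qquad\ord_\m(T)\ge\frac{H}{C(\log H)^{4d-1}}.
\]
The first assertion follows from the Artin--Rees lemma for the finite injection $\T\to\prod A$.

For the second, recall that $\Spf(A)^{\rm rig}$ is reduced, irreducible \cite{Con} and quasi-Stein. Suppose a nonzero analytic function $T$ on it vanishes on every $Y_H$. Choose an integer $c$ with $v_p(\m(\pi))\ge1/c$ on these points. Let $A'$ be the $p$-adic completion of $A[\m^{2c}/p]$, and $\n$ its maximal ideal $(\m,\m^{2c}/p)$. After scaling, $T$ is a nonzerodivisor of $A'$. Evaluation at $\pi\in Y_H$ extends to $A'$, with $v_p(\n(\pi))\ge1/c$. Since $\dim A'_\n\le4d+1$, we get
\[
nH^{4d}/C\le\length A'/(T,\n^{cn})=O_T(n^{4d}),
\]
which is false for large $H$.
\end{proof}

\section{Continuation of the generating series}\label{S4}

\subsection{The operator \texorpdfstring{$U$}{U}, uniformly in the weight}
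For a power series put $\|\sum a_nX^n\|_\lambda=\sup|a_n|p^{n\lambda}$. This norm is multiplicative on entire series. We write $P(s,X)$ for the specialization of $P$ at $u\mapsto u^s$.

\begin{prop}\label{dwork}
Fix $m'\ge1$. For all $s\in\Z^{\Sigma_F}$ and $\lambda\ge1$ we have $\log_p\|P(s,X)\|_\lambda\le C\lambda^C$. Suppose $f$ is a holomorphic cuspform over $F$ of level $K_1(M)\cap K_0(p^{m'})$, with weight $k=2s+2w$ in $[1,H]^{\Sigma_F}$ and $p$-integral coefficients. Then for all $y\in I_F$,
\[
\log_p\Bigl\|P(s,X)\sum_nc(y,U^nf)X^n\Bigr\|_\lambda\le C\lambda^C+CH.
\]
\end{prop}

\begin{proof}
Finitely many components $f_y$ account for all coefficients up to units. We first work with one of them.

\emph{Step 1: Frobenius.} Let $Y/\Z_p$ be the moduli scheme of Hilbert--Blumenthal abelian schemes $\mathcal A$ with the corresponding polarization module and an embedding $\iota$ of $\mu_{Mp^{m'}}\otimes\mathfrak d_F^{-1}$ \cite[\S1]{Kat}. It is smooth with geometrically irreducible fibres \cite[\S4]{DR}, and its special fibre is ordinary. Choose an affine open $\Spec D\subset Y$ meeting the special fibre, on which $\omega_{\mathcal A}$ has an $\cO_F\otimes D$-basis $\omega$ with $\iota^*\omega\equiv dT/T$ modulo $p$. Evaluation at $\omega$ turns forms into functions. By the $q$-expansion principle, the norm of a classical form in $\hat D\hat\otimes\C_p$ is the supremum norm of its $q$-expansion.

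Let $D^\dagger$ be the weak completion of $D$, which is henselian along $p$. The multiplicative part of $\mathcal A[p^{m'+1}]$ lifts uniquely from $D/p$ to $D^\dagger$, because the scheme of such subgroups is \'etale. Let $\mathcal A'$ be the quotient of $\mathcal A$ by $\iota(\mu_p\otimes\mathfrak d_F^{-1})$, and let $\mathrm V\colon\mathcal A'\to\mathcal A$ be the isogeny lifting Verschiebung. Give $\mathcal A'$ the level structure $\iota'$ with $\mathrm V\iota'=\iota$ provided by the lifted subgroup. This shows that the canonical Frobenius lift $\varphi$ of \cite[\S1.11]{Kat} preserves $D^\dagger$. It also shows that
\[
\mathrm V^*\omega=b\cdot\varphi^*\omega,\qquad b\in1+p(\cO_F\otimes D^\dagger).
\]
The map $\varphi$ is finite locally free of degree $p^d$ on $D^\dagger$ \cite[\S3]{vdP}, so $\Psi=p^{-d}\varphi^{-1}\Tr_\varphi$ preserves $D^\dagger[1/p]$. In weight $k$, the geometric definition of $U$ reads $Uf=\Psi(b^kf)$.

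\emph{Step 2: a lift of $U$.} Choose generators $x_1,\dots,x_l$ of $D$. For $1<\rho\in p^\Q$, let $\mathcal B_\rho$ be the Tate algebra over $\C_p$ of the polydisc $|x_i|\le\rho$, and let $\mathrm{pr}\colon\mathcal B_\rho\to\hat D\hat\otimes\C_p$ be the natural map. Choose overconvergent power series lifts
\[
\tilde\varphi(x_i)\equiv x_i^p\pmod p,\qquad\tilde b_\tau\equiv1\pmod p,\qquad\Psi_e
\]
of $\varphi(x_i)$, of $\tau(b)$, and of $\Psi(x^e)$ for $e\in\{0,\dots,p-1\}^l$. Fix $\rho_0>1$ such that $|\tilde\varphi(x_i)-x_i^p|_{\rho_0}<1$, $|\tilde b_\tau-1|_{\rho_0}<1$ and $\Psi_e\in\mathcal B_{\rho_0^p}$.

Let $\rho\le\rho_0$. The map $(h_e)\mapsto\sum x^eh_e(x^p)$ is an isometry from $\bigoplus_e\mathcal B_{\rho^p}$ onto $\mathcal B_\rho$, if the $e$-th summand is weighted by $\rho^{|e|}$. Replacing $x^p$ by $\tilde\varphi(x)$ changes it by an operator of norm less than $1$. So each $h\in\mathcal B_\rho$ is uniquely $\sum x^e\tilde\varphi(h_e)$, with $|h_e|_{\rho^p}\le|h|_\rho$. Define
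\[
\tilde U_kh=\sum_e\Psi_e\cdot(\tilde b^kh)_e.
\]
Then $\mathrm{pr}\circ\tilde U_k=U\circ\mathrm{pr}$. Since $|\tilde b^k|_\rho=1$, the map $\tilde U_k\colon\mathcal B_\rho\to\mathcal B_{\rho^p}$ has norm at most $C$ for every $k\in\Z^{\Sigma_F}$.

In the normalized monomial basis of $\mathcal B_{\rho_0}$, the row of $\tilde U_k$ indexed by $x^i$ is bounded by $C\rho_0^{-(p-1)|i|}$. Order these bounds as $r_1\ge r_2\ge\cdots$. By \cite[\S\S5--6]{Ser}, the $n$-th coefficients of $\det(1-X\tilde U_k)$ and of $\det(1-X\tilde U_k)(1-X\tilde U_k)^{-1}$ have norm at most $r_1\cdots r_n$. Both series therefore have $\lambda$-norm at most
\begin{equation}\label{serre}
\prod_i\max(1,r_ip^\lambda)\le p^{C\lambda^{l+1}}.
\end{equation}

\emph{Step 3: comparison with $P$.} Let $\tilde P_k$ be the product of the series $\det(1-X\tilde U_k)$ over our finitely many components. Let $V$ be a generalized eigenspace of $U$ on overconvergent cuspforms of weight $u^s$, for a nonzero eigenvalue. It is finite dimensional. By overconvergence it embeds in the sum of the spaces $\mathrm{pr}(\mathcal B_\rho)$, for some $\rho>1$. Since $V=UV$, we may replace $\rho$ by $\rho^p$ until we reach $\rho_0$.

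Thus $V$ is a subquotient of $\bigoplus\mathcal B_{\rho_0}$, and Riesz theory shows that $P(s,X)$ divides $\tilde P_k$. The quotient is entire with constant term $1$, so it has $\lambda$-norm at least $1$. With \eqref{serre}, this proves the first claim.

The series in the second claim is entire, because $f$ lies in a finite dimensional $U$-stable space of overconvergent forms. It therefore suffices to bound it with $\tilde P_k$ in place of $P(s,X)$. By \eqref{serre}, we need only lift each $f_y$ to an element of $\mathcal B_{\rho_0}$ of norm at most $p^{CH}$.

\emph{Step 4: a lift of $f_y$.} By linearity we may assume $f_y\in D\otimes\cO$. Let $\bar Y$ be the normalization of the closure of $\Spec(D\otimes\cO)$ in $\mathbb P^l_\cO$, and $\infty$ the pullback of the hyperplane at infinity. In characteristic zero, $f_y$ extends to a section of $\omega^k$ on a fixed toroidal compactification. So its poles on $\bar Y_K$ are bounded by $n\infty$ for some $1\le n\le CH$.

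The graded ring $R=\bigoplus_iH^0(\bar Y,\cO(i\infty))z^i$ is a finitely generated normal domain with $R_0=\cO$. Its localization at $\n=(\varpi,R_{>0})$ is analytically irreducible. Let $v$ be the order of vanishing along the special fibre of $\Spec(D\otimes\cO)$. Then $\sum h_iz^i\mapsto\min(v(h_i)+i)$ is a divisorial valuation centred at $\n$.

Let $e$ be the least integer with $\varpi^ef_yz^n\in R$. This element is not in $\varpi R_n$, hence not in $\n^{n+1}$. By (IR), $e+n\le Cn$. Elements of $R_n$ are represented by polynomials in the $x_i$ over $\cO$ of degree at most $Cn$. This gives the required lift.
\end{proof}

\subsection{The estimate at classical points}

\begin{prop}\label{class}
There is $\gamma>0$ with the following property. Let $H\ge2$, and let $x=(\pi,u^s)$ be classical with $\pi\in\Pi(m,H)$ and all $s_\tau\le H$. Then for all $y$ and $n\ge1$,
\[
v_p(b_{y,n}(x))\ge n^{1+\gamma}-Cn-CH\log H.
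\]
\end{prop}

\begin{proof}
At each prime above $p$, the vector $g_x$ is the depletion of the new vector of $\pi$, whose conductor is bounded. As $\psi$ is trivial on $\Gamma_F$, the forms $G_j$ of \eqref{dec} have level $K_1(M)\cap K_0(p^{m'})$ for a fixed $m'$. We claim that their coefficients have valuation at least $-CH\log H$.

Work on one component, and write nearly holomorphic forms as polynomials in $Y_\tau=-1/(4\pi\,\mathrm{Im}\,z_\tau)$. With $\partial_\tau=\partial/\partial Y_\tau$, in weight $k$ we have
\[
\delta_\tau=\theta_\tau+k_\tau Y_\tau-Y_\tau^2\partial_\tau,\qquad\partial_\tau\delta_\tau-\delta_\tau\partial_\tau=k_\tau.
\]
The first formula shows that all coefficients of $\zeta^*\delta^tg_x$ have valuation at least $-CH$. The second shows that $\delta_\tau\partial_\tau$ acts on $\delta^jG_j$ by $j_\tau(k_\tau-j_\tau-1)$. These integers are distinct for $0\le j_\tau\le(t_{|F})_\tau$. It also gives
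\[
\partial^j\delta^jG_j=G_j\prod_\tau\prod_{i=1}^{j_\tau}i\,(k_\tau-2j_\tau+i-1).
\]
By Lagrange interpolation, $G_j$ is obtained from $\zeta^*\delta^tg_x$ by applying an integral polynomial of degree at most $CH$ in the $\delta_\tau$ and $\partial_\tau$, and then dividing by at most $CH$ nonzero integers of size at most $CH^2$. This proves the claim.

Now
\[
Z_y(X)_x=\sum_jy_p^j\sum_nc(y,U^nG_j)(p^{|j|}X)^n,\qquad|y_p^j|\le p^{CH}.
\]
Multiply by $P^\sharp$, pair the $j$-th summand with the $j$-th factor, and apply Proposition \ref{dwork} to every factor. Since $P$ is integral, the factors with $|j|\ge\lambda$ have $\lambda$-norm $1$. Hence, for some fixed $\gamma>0$,
\[
\log_p\|(P^\sharp Z_y)_x\|_\lambda\le C\lambda^{1/\gamma}+CH\log H.
\]
Take $\lambda=n^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $n$ be large, and put $H=\lfloor n^{1+\gamma/3}\rfloor$ and $H'=\lfloor n^{1+\gamma/2}\rfloor$. Write $\Gamma_L=\Delta\times\Z_p^{2d}$ with $\Delta$ finite, and accordingly
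\[
b_{y,n}=\sum_{\epsilon\in\Delta,\ i\in\N^{2d}}\beta_{\epsilon,i}\,[\epsilon]\,\mathbf T^i,\qquad\beta_{\epsilon,i}\in\T,
\]
where $\mathbf T$ denotes the Iwasawa variables. Fix $\pi\in\Pi(m,H)$, and view $b_{y,n}(\pi)$ as an integral measure $\mu$ on $\Gamma_L$. Let $s_0$ be the parallel weight $H+|w|$, so that $s_0\ge s_\pi$. By Proposition \ref{class},
\begin{equation}\label{mom}
v_p\Bigl(\int u^{s_0+e}d\mu\Bigr)\ge\tfrac12n^{1+\gamma}\qquad(e\in\N^{\Sigma_L},\ |e|\le H').
\end{equation}

We have $\beta_{\epsilon,i}(\pi)=\int\phi\,d\mu$, where $\phi$ is a binomial function of degree $|i|$ on $\{\epsilon\}\times\Z_p^{2d}$. Extend $\phi u^{-s_0}$ by zero to $\cO_L\otimes\Z_p$, and choose additive coordinates $z$ there. This function takes integral values. On balls of a fixed radius it is analytic, with norm at most $p^{C|i|}$. By Amice's theorem \cite{Ami}, its Mahler expansion $\sum_la_l\binom zl$ satisfies
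\[
v_p(a_l)\ge\max\bigl(0,\ |l|/C-C|i|-C\bigr).
\]
For $|l|\le H'$, the function $\binom zl$ is a combination of the $u^e$, $|e|\le H'$, with coefficients of valuation at least $-CH'$. Use \eqref{mom} for these $l$, and the bound on $a_l$ for the others. For $|i|\le H$ we get
\[
v_p(\beta_{\epsilon,i}(\pi))\ge\min\bigl(\tfrac12n^{1+\gamma}-CH',\ H'/C-CH\bigr).
\]
For large $n$ this exceeds any fixed multiple of $H\log H$. By Theorem \ref{A}, $\beta_{\epsilon,i}\in\m_\T^{\lfloor n^{1+\gamma/4}\rfloor}$ for $|i|\le H$. The remaining terms lie in $\m_\bA^H$. So $\varepsilon=\gamma/4$ works.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}\label{S5}

\subsection{Residues and overconvergent projection}

\begin{defn}\label{crit}
A point $z\in\cE$ of characteristic zero and weight $\nu$ is \emph{$\theta$-critical} if its Hecke eigenvalues are those of $\theta^jf'$, for some $0\ne j\in\N^{\Sigma_F}$ and some overconvergent cuspidal eigenform $f'$ of weight $\nu-j$ and central character $\psi|_{\mathbb A_F^\times}$.
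\end{defn}

Such a point has $U$-slope at least $|j|\ge1$. The forms $f'$ and $\theta^jf'$ have the same tame eigenvalues, so (E4) gives $(k_\tau-1)^2=(k_\tau-2j_\tau-1)^2$. Hence
\begin{equation}\label{kj}
k_\tau=j_\tau+1\quad\text{whenever }j_\tau\ne0.
\end{equation}

The series $P^\sharp$ is entire over $\cW$, since its factors tend to $1$ on every disc. Let $\Omega=\Spa R\subset\cW$ be a connected open affinoid with a factor $Q$ of $P^\sharp=QS$, in the sense of (E2). Such data cover the zero locus of $P^\sharp$ \cite[Appendice B]{AIPc}. We have $Q=\prod_jQ_j$, where $Q_j$ is a factor of $P(\nu-j,p^{|j|}X)$ and almost all $Q_j$ equal $1$. Let $M_j$ be the corresponding module of forms of weight $\nu-j$.

If $\Omega$ has a point of characteristic $p$, then $Q_j=1$ for all $j\ne0$, because $P(\nu-j,p^{|j|}X)=1$ at that point. This is why there are no poles at the boundary. Where $p$ is invertible, the part $M_j^\psi$ of $M_j$ with central character $\psi|_{\mathbb A_F^\times}$ is a direct summand. Let $J$ be the annihilator of $\bigoplus_{j\ne0}\theta^jM_j^\psi$ in $R[T_\q,S_\q,U_\p]$.

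On the affinoid of $\cE$ attached to $M_0$, the zero set of $J$ is exactly $\cE_\theta$. So $\cE_\theta$ is closed. By \eqref{kj} its image is a proper closed subset of $\Omega$, so it is nowhere dense.

Let $\Spa R'\subset\cX$ be an open affinoid over $\Omega$. By Theorem \ref{B}, $P^\sharp Z_y$ is entire over $R'$. There is thus a unique $A_y\in R'[X]$ with
\[
\deg A_y<\deg Q,\qquad A_yS\equiv P^\sharp Z_y\pmod Q.
\]
In other words, $A_y/Q$ is the polar part of $Z_y$ along $Q$. Define $\Phi_Q$ by $c(y,\Phi_Q)=A_y(0)$.

This construction commutes with base change, so the coefficients of $\Phi_Q$ are functions on the whole preimage of $\Omega$ in $\cX$. From $Z_{py}=(Z_y-Z_y(0))/X$ we get $\sum_nc(y,U^n\Phi_Q)X^n=A_y/Q$. Hence $\Phi_Q$ is killed by the reciprocal polynomial $Q^*(U)$. If $Q$ is replaced by a smaller factor, $\Phi_Q$ is multiplied by the corresponding idempotent of $R[U]/Q^*(U)$. At a classical point, \eqref{dec} gives
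\begin{equation}\label{spec}
\Phi_{Q,x}=\sum_j\theta^jG_{j,Q},
\end{equation}
where $G_{j,Q}$ is the projection of $G_j$ to the fibre of $M_j^\psi$.

\begin{prop}\label{oc}
For $T\in J$, the $q$-expansion $T\Phi_Q$ belongs to $M_0\otimes_RR'$ and has central character $\psi|_{\mathbb A_F^\times}$.
\end{prop}

\begin{proof}
Classical points need not be dense in $\Spa R'$, so we argue globally.

First fix $\pi\in\Pi$. Let $\Omega_L\subset\cW_L$ be a connected affinoid over $\Omega$, with fraction field $\mathcal F$. We claim that on $\{\pi\}\times\Omega_L$,
\begin{equation}\label{gen}
\Phi_Q\in\sum_j\theta^jM_j^\psi\otimes\mathcal F.
\end{equation}
Consider the minimal polynomial of $U$ on the class of $\Phi_Q$ modulo the right-hand side. It divides $Q^*$, so its coefficients are functions on $\Omega_L$. It is unchanged on shrinking $\Omega_L$, which only extends $\mathcal F$, and it is compatible with changing $Q$. The zero sets of the reciprocals of these polynomials therefore glue to a union $\mathcal Z$ of irreducible components of the hypersurface $P^\sharp=0$ in $\cW_L\times\mathbb A^1$.

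Each component of a Fredholm hypersurface has Zariski open image in the base \cite[\S6.4]{Che04}, and the characters $u^s$ are Zariski dense in $\cW_L$. If $\mathcal Z\ne\emptyset$, it thus has a point over some $u^s$. Choose $\Omega_L$ and $Q$ around this point. The characters $u^{s'}$ with $s'\ge s_\pi$ are Zariski dense in $\Omega_L$. At each of them, \eqref{spec} puts $\Phi_Q$ in the span of the $\theta^jM_j^\psi$. By considering minors of the matrix of coefficients, we find that the same holds over $\mathcal F$. This contradicts the choice of the point, and proves \eqref{gen}.

By (E2), after shrinking $\Omega$, finitely many coefficients give coordinates on $M_0$. The proposition then amounts to the vanishing of $\ell(T\Phi_Q)$ for certain finite $R$-linear combinations $\ell$ of coefficients, which kill $M_0^\psi$ in characteristic zero. By \eqref{gen}, each $\ell(T\Phi_Q)$ vanishes at all points $(\pi,r)$ over $\Omega$ with $\pi\in\Pi$ and $r\in\cW_L$. Now fix $r$. By the density in Theorem \ref{A}, applied over the residue field of $r$, it vanishes on $\mathcal T\times\{r\}$. So it vanishes on the characteristic zero locus. As $\cX$ is reduced and $\cO$-flat, it vanishes identically.
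\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The assertions about $\cE_\theta$ were proved above. On the open set where $T\in J$ is invertible, define
\[
\Lp=T^{-1}\cdot(T\Phi_Q),
\]
regarding $T\Phi_Q$ as a section of $\cM$ by Proposition \ref{oc}. This is independent of $T$, since $T'(T\Phi_Q)=T(T'\Phi_Q)$. It is compatible with changing $\Omega$ and $Q$. The local sections therefore glue off $\cE_\theta$, and the formula shows that the result is meromorphic. At a classical point, \eqref{spec} gives $T\Phi_{Q,x}=TG_{0,Q}$. Choosing $T$ with $T(z)\ne0$, we get $\Lp(x,z)=e_zG_0$.

For uniqueness, restrict the difference of two such sections to a fixed $\pi\in\Pi$. As $\cM$ is locally projective over weight space, its support is a union of irreducible components of $\cW_L\times_\cW(\cE\setminus\cE_\theta)$. As in the previous proof, each component has a point at which classical points accumulate, so the support is empty. Density of $\Pi$ and flatness then show that the difference is zero.
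\end{proof}

\subsection{Interpolation formula}
Let $x=(\pi,u^s\chi)$ be classical, and let $z\notin\cE_\theta$ lie over $\nu_x$. Let $g\in\pi$ be holomorphic, with the same component as $g_x$ away from $p$ and Kirillov function $\bigotimes_{\p\mid p}W_\p$ at $p$. Here $\p$ runs over primes of $F$, and $W_\p$ is a function on $L_\p^\times$, where $L_\p=L\otimes_FF_\p$. We assume that $W_\p$ is supported in $\mathfrak d_L^{-1}$ and transforms under $\cO_{F,\p}^\times$ by $\chi$.

Let $\mathcal J_\p$ be the tensor product of the unnormalized Jacquet modules of $\pi$ at the primes above $\p$. Put
\[
c_\p(y)=W_\p(y)y^s,\qquad D_\p(X)=\det\bigl(1-X\varpi_\p^s\diag(\varpi_\p,1)\mid\mathcal J_\p\bigr),
\]
\[
N_\p(X)=D_\p(X)\sum_{i\in\Z}c_\p(\eta\varpi_\p^i)X^i.
\]

\begin{prop}\label{euler}
Each $N_\p$ is a Laurent polynomial, and
\[
\prod_{\p\mid p}N_\p(U_\p^{-1})\ \Lp(x,z)=\prod_{\p\mid p}D_\p(U_\p^{-1})\ e_z\hol(\zeta^*\delta^tg).
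\]
\end{prop}

\begin{proof}
Put $(V_\p c)(y)=c(y/\varpi_\p)$. By Cayley--Hamilton, $D_\p(V_\p)c_\p$ corresponds to a vector with zero image in $\mathcal J_\p$. It therefore vanishes near $0\in L_\p$, so $N_\p$ is a Laurent polynomial.

Let $c_\p^\flat(y)=r_x(y/\eta)$ be the local factor of $\mathbf g_x$, and consider
\[
e=D_\p(V_\p)c_\p-N_\p(V_\p)c_\p^\flat.
\]
By the definition of $N_\p$, this function vanishes on $\eta F_\p^\times$, the set of nonzero elements of trace zero. It also vanishes near $0$ and has bounded support, and $e(y)y^{-s}$ is locally constant on $L_\p^\times$. By compactness, $e(y)=0$ whenever $\Tr_{L/F}y$ is small enough.

In \eqref{res} we have $\Tr_{L/F}(\xi y_\p)=y_\p$. So the diagonal restriction of a form with local factor $V_\p^ie$ is killed by a power of $U_\p$, hence by $e_z\hol$. Here we take $i$ large enough to clear negative powers of $V_\p$. Finally $\zeta^*$ commutes with $V_\p$, and $U_\p V_\p=1$, so $e_z\hol V_\p=U_\p^{-1}e_z\hol$. Apply this to one prime at a time and use Theorem \ref{C}.
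\end{proof}

Suppose now that $\pi$ is unramified above $p$ and $\chi=1$. For $g=g^\circ$ we have $c_\p(\eta)=1$. For $\mathfrak P\mid\p$, define $a_{\mathfrak P},b_{\mathfrak P}$ by
\[
\sum_{i\ge0}W_{\mathfrak P}(\eta\varpi_{\mathfrak P}^i)X^i=\frac{W_{\mathfrak P}(\eta)}{(1-a_{\mathfrak P}X)(1-b_{\mathfrak P}X)}.
\]
With $X'=\varpi_\p^sX$, the Asai polynomial is
\begin{equation}\label{As}
\mathrm{As}_\p(X)=\begin{cases}
(1-a_1a_2X')(1-a_1b_2X')(1-b_1a_2X')(1-b_1b_2X')&\p\text{ split},\\
(1-aX')(1-bX')(1-abX'^2)&\p\text{ inert},\\
(1-a^2X')(1-abX')(1-b^2X')&\p\text{ ramified}.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
If the central character of $\sigma$ is not $\psi|_{\mathbb A_F^\times}$, both sides vanish. Otherwise $\alpha_\p\beta_\p=\Nm\p^{-1}\psi(\varpi_\p)\varpi_\p^{2s}$, while $a_{\mathfrak P}b_{\mathfrak P}=\Nm\mathfrak P^{-1}\psi(\varpi_{\mathfrak P})$. Summing geometric series gives, in all three cases,
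\[
\frac{N_\p(X)}{D_\p(X)}=\frac{1-\alpha_\p\beta_\p X^2/\Nm\p}{\mathrm{As}_\p(X)},
\]
and $N_\p$ divides the numerator on the right. As $\sigma_\p$ is generic, $\beta_\p\ne\Nm\p\cdot\alpha_\p$, so $N_\p(\alpha_\p^{-1})\ne0$.

Both forms in Proposition \ref{euler} are classical and lie in $\sigma$. Since $\alpha_\p\ne\beta_\p$, the operator $U_\p$ acts on them by $\alpha_\p$. Hence
\[
\Lp(x,z)=\prod_{\p\mid p}\frac{\mathrm{As}_\p(\alpha_\p^{-1})}{1-\beta_\p/(\Nm\p\cdot\alpha_\p)}\ e_z\hol(\zeta^*\delta^tg^\circ).
\]
The form $\hol(\zeta^*\delta^tg^\circ)$ has level $K_1(M)$, and its $\sigma$-component is $\sum_f\langle\zeta^*\delta^tg^\circ,f\rangle\langle f,f\rangle^{-1}f$. With $f_\alpha=\prod_\p(1-\beta_\p V_\p)f$ we have $e_zf=\prod_\p(1-\beta_\p/\alpha_\p)^{-1}f_\alpha$. This gives the formula.
\end{proof}

\end{document}
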